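# A short proof of the Adler–Delépine–van Moerbeke equation for the Airy process with outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Delépine and van Moerbeke showed that the logarithm of the distribution function of the Airy process with $r$ outliers satisfies a fourth-order nonlinear PDE. We derive this PDE directly from the kernel, using one integration-by-parts lemma and five first integrals. The proof shows that the PDE follows from two equations of third order. We also include a short proof of the limit theorem that identifies the probability with the Fredholm determinant.

## 1. Introduction

Fix an integer $r\ge0$. For $\tau\in\mathbb R$ put

$$
\varphi(u)=\int e^{-z^3/3+uz}(z-\tau)^{-r}\frac{dz}{2\pi i},\qquad
\psi(u)=\int e^{-z^3/3+uz}(-z-\tau)^{r}\frac{dz}{2\pi i}. \tag{1}
$$

Each contour runs from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$ and passes to the right of the pole of its integrand, if there is one. With this convention (1) also makes sense for negative integers $r$. These are the functions $A_r^-$ and $A_r^+$ of [1], written in the variable $z=ia$. Define

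$$
K(u,v)=\int_0^\infty\varphi(u+w)\psi(v+w)\,dw,\qquad F(\tau,x)=\det(I-K)_{(x,\infty)},
$$

where the determinant is the Fredholm series. For $r=0$, $K$ is the Airy kernel $K_{\rm Ai}$.

The $r$-Airy process $\mathcal A^{(r)}$ is the edge limit of nonintersecting Brownian bridges with $r$ outliers. Its definition is recalled in Section 4. The main theorem of [1] is the following, where $\{f,g\}_x=f_xg-fg_x$.

**Theorem 1** ([1, Theorem 0.4]). *For all real $\tau,x$, the function*
$$Q(\tau,x)=\log\mathbb P(\sup\mathcal A^{(r)}(\tau)\le x)=\log F(\tau,x)$$
*is finite and satisfies*

$$
\{Q_{\tau xx},\mathcal B\}_x-\tfrac12Q_{\tau xx}^2\,(Q_{\tau\tau\tau}-4Q_{\tau x}Q_{xxx})=0, \tag{2}
$$

*where*

$$
\begin{aligned}
\mathcal B={}&(r-Q_{\tau x})^2Q_{xxx}+(r-Q_{\tau x})\,\partial_\tau(2\tau Q_{\tau x}+Q_{\tau\tau})\\
&+Q_{\tau xx}(2rQ_{xx}+2Q_\tau-rx)+\partial_x\big(\tfrac14Q_{\tau\tau}^2+\tau Q_{\tau\tau}Q_{\tau x}\big).
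\end{aligned}
$$

*Both $Q$ and (2) are invariant under $(\tau,x,r)\mapsto(-\tau,x,-r)$. Moreover,*

$$
\lim_{\tau\to-\infty}Q(\tau,x)=Q_0(x):=-\int_x^\infty(y-x)g(y)^2\,dy,
$$

*where $g''=yg+2g^3$ and $g\sim\mathrm{Ai}$ at $+\infty$.*

### Previous work

The kernel and its appearance as a limit go back to Baik, Ben Arous and Péché [3] and Péché [4].

The proof of (2) occupies Sections 3–6 of [1]. It deforms an $n\times n$ matrix integral by three infinite families of times and applies the 3-component KP hierarchy. It then uses Virasoro constraints to obtain a quartic PDE for finite $n$. Finally it expands that PDE in powers of $n^{-1/6}$, and (2) appears after the leading orders cancel. I know of no other proof of (2).

Later work gives other descriptions of $F$. Adler, Cafasso and van Moerbeke [2] used KP theory to find a different equation,
$$Q_{xxxx}+6Q_{xx}^2+2Q_x-4xQ_{xx}+4\tau Q_{\tau x}+3Q_{\tau\tau}=0 .$$
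Bertola and Cafasso [6] rederived that equation, and extended Baik's Painlevé formula [5], in a Riemann–Hilbert setting. We use none of these results.

### What is new

Write

$$
U=Q_{xx},\qquad V=Q_{\tau x},\qquad M=Q_{\tau\tau}+2\tau V,\qquad N=V_\tau+\tau V_x,
$$
$$
S=Q_\tau-\tau Q_{\tau\tau}-(x+\tau^2)V-(r-2V)U .
$$

**Theorem 2.** *On all of $\mathbb R^2$, $Q$ satisfies the two third-order equations*

$$
M_\tau=(x-\tau^2-2U)V_x-(r-2V)U_x, \tag{I}
$$
$$
MN+SV_x+2V(r-V)U_x=0. \tag{II}
$$

*Every smooth solution of (I) and (II) solves (2).*

I have not found (I) or (II) in the literature. The main contribution, however, is the proof. The whole derivation of (2) is in Sections 2 and 3, and it uses only a Neumann series and calculus. There is no hierarchy, no Virasoro constraint, no Riemann–Hilbert problem and no limit of PDEs. Sections 4 and 5 supply the probabilistic interpretation and the remaining assertions.

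The technique has classical roots. Identity (4) below is Pöppe's product rule for Hankel operators [7], and the resolvent calculus is in the spirit of Tracy and Widom [8]; see also [9]. Part (b) of Lemma 3 is a form of the recursion operator of Ablowitz, Kaup, Newell and Segur [10]. We prove everything we need of this.

We quote two classical results, both also quoted in [1]. One is the finite-$n$ description of the Brownian model, stated in Section 4. The other is the Tracy–Widom theorem [8]: $\det(I-K_{\rm Ai})_{(x,\infty)}$ equals $e^{Q_0(x)}$ and is a distribution function.

## 2. From linear to nonlinear equations

In Sections 2 and 3 we work on the open set
$$\Omega=\{-3<\tau<-2,\ x>x_0\},$$
with $x_0$ large. Analyticity will remove this restriction.

For such $\tau$, both contours in (1) can be moved to the line $z=-1+iy$, on which $|e^{-z^3/3+uz}|=e^{1/3-y^2-u}$. Hence $\varphi$, $\psi$ and all their derivatives in $u$ and $\tau$ are $O(e^{-u})$. Put

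$$
\Phi=\begin{pmatrix}0&\varphi\\ \psi&0\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

The amplitudes $m_\pm=(\pm z-\tau)^{\mp r}$ in (1) satisfy $\partial_\tau m_\pm=\mp\partial_zm_\pm$ and $(z\mp\tau)\partial_\tau m_\pm=rm_\pm$. Insert these relations in (1), integrating the first by parts. With $'=\partial_u$, this gives

$$
J\Phi''=uJ\Phi-\Phi_\tau,\qquad J\Phi_\tau'=\tau\Phi_\tau+rJ\Phi. \tag{3}
$$

Let $\xi(u)$ be an off-diagonal $2\times2$ matrix function that decays exponentially together with its derivative. Let $H_\xi$ be the operator on $L^2((0,\infty);\mathbb C^2)$ with kernel $\xi(x+s+t)$. Set

$$H=H_\Phi,\qquad R=H+H^2+H^3+\cdots,\qquad\text{so that}\quad I+R=(I-H)^{-1}.$$

For $x_0$ large, the series of kernels converges and can be differentiated term by term. The kernel $R(s,t)$ and its derivatives are $O(e^{-x-s-t})$.

Subscripts $d$ and $o$ denote the diagonal and off-diagonal parts of a $2\times 2$ matrix. Thus $R_d$ collects the even powers of $H$ and $R_o$ the odd powers, and

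$$
I+R_d=(I-H^2)^{-1},\qquad R_o=(I+R_d)H=H(I+R_d),\qquad R_d=R_oH=HR_o .
$$

The fundamental theorem of calculus gives

$$
\partial_xH^2(s,t)=\int_0^\infty\partial_w\big[\Phi(x+s+w)\Phi(x+w+t)\big]dw=-H(s,0)H(0,t). \tag{4}
$$

Differentiating $(I-H^2)^{-1}$ therefore yields

$$
\partial_xR_d(s,t)=-R_o(s,0)R_o(0,t). \tag{5}
$$

Now differentiate each of the two expressions for $R_o$ and add (5):

$$
\begin{aligned}
\partial_xR(s,t)&=\partial_tR_o(s,t)-R_o(s,0)R(0,t)\\
&=\partial_sR_o(s,t)-R(s,0)R_o(0,t).
\end{aligned} \tag{6}
$$

The two diagonal blocks of $H^2$ are $K(x+s,x+t)$ and its transpose. So $R_d(0,0)$ is a scalar matrix, and $Q=\log F=\frac12\log\det(I-H^2)$. By (4),
$$Q_x=\tfrac12\operatorname{tr}\big[(H(I+R_d)H)(0,0)\big]=\tfrac12\operatorname{tr}R_d(0,0).$$
Identifying scalars with scalar matrices, we obtain

$$
R(0,0)=Q_x+P,\qquad P:=R_o(0,0)=:\begin{pmatrix}0&q\\p&0\end{pmatrix},\qquad U=-pq. \tag{7}
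$$

The last identity is (5) at $s=t=0$. The functions $p$, $q$, $Q$ and their derivatives decay exponentially as $x\to\infty$.

Define a linear map from functions $\xi$ to $2\times2$ matrices by

$$
\langle\xi\rangle=\big[(I+R)H_\xi(I+R)\big](0,0).
$$

**Lemma 3.**

(a) $\langle\Phi'\rangle=U+P_x$, $\ \langle\Phi_\tau\rangle=V+P_\tau$, $\ \langle J\Phi\rangle=JP$, *and* $\langle uJ\Phi\rangle=xJP$.

(b) $\partial_x\langle\xi\rangle+P\langle\xi\rangle+\langle\xi\rangle P=J\langle J\xi'\rangle_o$.

*Proof.* (a) The first two identities follow from (7) and $\partial R=(I+R)(\partial H)(I+R)$.

For the other two, let $\ell(u)=\alpha+\beta u$, and let $T$ be multiplication by $(\frac12\ell(x)+\beta s)J$. Since $J$ anticommutes with $\Phi$, we have $H_{\ell J\Phi}=TH-HT$. Hence
$$(I+R)H_{\ell J\Phi}(I+R)=(I+R)TR-RT(I+R)=TR-RT,$$
with all integrals absolutely convergent. At $(0,0)$ this kernel equals $\frac12\ell(x)(JP-PJ)=\ell(x)JP$.

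(b) Write $\langle\xi\rangle=\iint\mu(ds)\,\xi(x+s+t)\,\nu(dt)$, with the matrix measures $\mu=\delta_0+R(0,s)\,ds$ and $\nu=\delta_0+R(t,0)\,dt$ on $[0,\infty)$. For a decaying matrix function $h$, (6) and an integration by parts give

$$
\int(\partial_x\mu)\,h=-P\int\mu\, h-\int\mu_o\,h',\qquad
\int h\,(\partial_x\nu)=-\Big(\int h\,\nu\Big)P-\int h'\,\nu_o .
$$

The left side of (b) is therefore

$$
\iint\big(\mu\,\xi'\,\nu-\mu_o\,\xi'\,\nu-\mu\,\xi'\,\nu_o\big)=\iint\big(\mu_d\,\xi'\,\nu_d-\mu_o\,\xi'\,\nu_o\big).
$$

The right side is $J\iint(\mu_dJ\xi'\nu_d+\mu_oJ\xi'\nu_o)$. The two agree because $J\mu_dJ=\mu_d$ and $J\mu_oJ=-\mu_o$. ∎

Take the off-diagonal part of (b) for $\xi=\Phi'$ and for $\xi=\Phi_\tau$. Evaluate both sides using (3) and (a). The result is

$$
P_{xx}+2UP=xP-JP_\tau,\qquad P_{\tau x}+2VP=\tau JP_\tau+rP .
$$

With $a=q_\tau$, $b=p_\tau$ and $\kappa=r-2V$, the entries read

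$$
q_{xx}=(x-2U)q-a,\qquad p_{xx}=(x-2U)p+b, \tag{8}
$$
$$
a_x=\tau a+\kappa q,\qquad b_x=-\tau b+\kappa p. \tag{9}
$$

## 3. The PDE

### Five first integrals

From $pq=-U$ we have $pq_x+qp_x=-U_x$ and $pa+qb=-V_x$. We claim that

$$
\begin{gathered}
pq_x-qp_x=V,\qquad ab=V^2-rV,\qquad bq_x-ap_x=N,\\
qb-pa=M,\qquad bq_x+ap_x=S.
\end{gathered} \tag{10}
$$

All these quantities vanish as $x\to\infty$, so it is enough to compare $x$-derivatives. By (8) and (9),

$$
(pq_x-qp_x)_x=-(pa+qb)=V_x,\qquad (ab)_x=\kappa(pa+qb)=(V^2-rV)_x .
$$

This proves the first two identities. Differentiating the first in $\tau$ and using (9) gives
$$V_\tau=bq_x-ap_x+\tau(pa+qb),$$
which is the third. The last two follow from

$$
\begin{aligned}
(qb-pa)_x&=N-\tau(pa+qb)=V_\tau+2\tau V_x=M_x,\\
(bq_x+ap_x)_x&=-\tau N-\kappa U_x-(x-2U)V_x=S_x .
\end{aligned}
$$

### Proof of (I) on $\Omega$

Compute $a_{xx}$ and $b_{xx}$ in two ways, by differentiating (8) in $\tau$ and (9) in $x$. Equating the results gives

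$$
a_\tau=(x-\tau^2-2U)a-\kappa(q_x+\tau q),\qquad b_\tau=-(x-\tau^2-2U)b+\kappa(p_x-\tau p).
$$

Hence $M_\tau=qb_\tau-pa_\tau=(x-\tau^2-2U)V_x-\kappa U_x$.

### Proof of (II) on $\Omega$

By (10),

$$
\begin{aligned}
MN+SV_x&=(qb-pa)(bq_x-ap_x)-(qb+pa)(bq_x+ap_x)\\
&=-2ab\,(pq)_x=2(V^2-rV)U_x .
\end{aligned}
$$

### (I) and (II) imply (2)

By (I), the first two terms of $\mathcal B$ add up to
$$(r-V)^2U_x+(r-V)M_\tau=V(r-V)U_x+(r-V)(x-\tau^2-2U)V_x .$$
The last term of $\mathcal B$ is
$$\tfrac12MV_\tau+\tau Q_{\tau\tau}V_x=\tfrac12MN+(\tfrac12\tau Q_{\tau\tau}-\tau^2V)V_x .$$
By (II), $V(r-V)U_x+\frac12MN=-\frac12SV_x$. So $\mathcal B$ factors as $\mathcal B=V_xZ$, where

$$
\begin{aligned}
2Z&=-S+2(r-V)(x-\tau^2-2U)+2(2rU+2Q_\tau-rx)+\tau Q_{\tau\tau}-2\tau^2V\\
&=3Q_\tau+2\tau Q_{\tau\tau}+(\tau^2-x)V+(r+2V)U-2r\tau^2 .
\end{aligned}
$$

Differentiate in $x$, and use $2V+2\tau V_\tau=M_\tau-Q_{\tau\tau\tau}$ together with (I):

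$$
2Z_x=2V+2\tau V_\tau-(x-\tau^2-2U)V_x+(r+2V)U_x=4VU_x-Q_{\tau\tau\tau}.
$$

Therefore
$$\{V_x,\mathcal B\}_x=-V_x^2Z_x=\tfrac12V_x^2(Q_{\tau\tau\tau}-4VU_x),$$
which is (2). ∎

## 4. The determinant is the probability

Consider $n$ Brownian paths with transition density $(\pi t)^{-1/2}e^{-(y-x)^2/t}$. They start at $0$ and are conditioned not to intersect. At time $1$, the top $r$ paths end at $e^{-\tau_0}\sqrt{n/2}$ and the others end at $0$.

Fix $\sigma\le\tau_0$. Put $h=n^{-1/3}$ and $s_n=\sigma+h\tau$, and define rescaled positions $u_j$ by

$$
x_j\Big(\frac1{1+e^{-2s_n}}\Big)=\frac{\sqrt{2n}+u_j/(\sqrt2\,n^{1/6})}{2\cosh s_n}.
$$

By definition, $\mathbb P(\mathcal A^{(r)}(\tau)\cap E=\emptyset)$ is the limit of $\mathbb P(\text{no }u_j\in E)$ when $\sigma=\tau_0$. The case $E=(x,\infty)$ defines $\mathbb P(\sup\mathcal A^{(r)}(\tau)\le x)$.

The next statement is the limit theorem [1, Theorem 0.1]. As in [3, 4], the proof is a saddle point argument. We choose contours on which a single Gaussian bound holds globally, so that dominated convergence suffices.

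**Proposition 4.** *Let $E$ be a Borel set that is bounded below. As $n\to\infty$, the probability that no $u_j$ lies in $E$ tends to $\det(I-K)_E$ if $\sigma=\tau_0$, and to $\det(I-K_{\rm Ai})_E$ if $\sigma<\tau_0$. The function $F$ is real analytic and strictly positive on $\mathbb R^2$, and each $F(\tau,\cdot)$ is a distribution function.*

*Proof.* We use the following classical facts [11, 12]. The points $\lambda_j=2\sqrt n+n^{-1/6}u_j$ are distributed as the eigenvalues of $G+\operatorname{diag}(\alpha,\dots,\alpha,0,\dots,0)$. Here $G$ is Hermitian with density proportional to $e^{-\operatorname{tr}G^2/2}$, and $\alpha=\sqrt n\,e^{s_n-\tau_0}$ occurs $r$ times. These eigenvalues form a determinantal process with kernel

$$
\frac1{(2\pi i)^2}\oint d\zeta\int d\omega\;
\frac{e^{(\omega-\lambda')^2/2-(\zeta-\lambda)^2/2}}{\omega-\zeta}
\Big(\frac\omega\zeta\Big)^{n-r}\Big(\frac{\omega-\alpha}{\zeta-\alpha}\Big)^r .
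$$

The $\zeta$-contour surrounds $0$ and $\alpha$, and $\omega$ runs up a vertical line to its right.

*Rescaling.* Substitute $\zeta=\sqrt n(1+hz)$, $\omega=\sqrt n(1+hw)$ and $\alpha=\sqrt n(1+h\tau_n)$. After a conjugation, which does not change determinants, the kernel of the points $u_j$ is

$$
K_n(u,v)=\iint\frac{e^{nf(1+hw)-nf(1+hz)+uz-vw}}{w-z}
\left[\frac{(w-\tau_n)(1+hz)}{(z-\tau_n)(1+hw)}\right]^r\frac{dz\,dw}{(2\pi i)^2}, \tag{11}
$$

where $f(\eta)=\frac12\eta^2-2\eta+\log\eta+\frac32$. Since $f(1)=0$ and $f'(\eta)=(\eta-1)^2/\eta$, we have $nf(1+hz)\to z^3/3$ locally uniformly.

*Contours.* Let $c=|\tau|+2$ and $\rho_\pm=1\pm ch$, and take $n$ large. For $w$ use the line $c+i\mathbb R$. For $z$ use the circle $1+hz=\rho_-e^{ihy}$, $|y|\le\pi/h$. On this circle $\operatorname{Re}z\le-c$ and $|z|\le c+|y|$, and $z\to-c+iy$ as $n\to\infty$. There are two cases.

- If $\sigma<\tau_0$, then $1+h\tau_n\to e^{\sigma-\tau_0}<1$. So the circle encloses the pole $\tau_n$, and $h|z-\tau_n|$ is bounded below. The bracket in (11) tends to $1$.
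- If $\sigma=\tau_0$, then $\tau_n\to\tau$, and we add the circle $|z-\tau|=1$ to the contour. The bracket tends to $(w-\tau)/(z-\tau)$.

In both cases the bracket is $O(1+|w|)$ uniformly in $n$ and $z$, and $\operatorname{Re}z\le c-1$.

*Domination.* Direct computation gives

$$
\begin{aligned}
n\operatorname{Re}\big[f(\rho_-e^{ihy})-f(\rho_-)\big]
&=n\rho_-(1-\cos hy)(2-\rho_--\rho_-\cos hy)\\
&\ge 2c\rho_-h^{-2}(1-\cos hy)\ \ge\ 4y^2/\pi^2,\\[4pt]
n\operatorname{Re}\big[f(\rho_++ihy)-f(\rho_+)\big]
&=\tfrac n2\big[\log(1+h^2y^2\rho_+^{-2})-h^2y^2\big]\\
&\le-\frac{1-\rho_+^{-2}}{2h}\,y^2\ \le\ -y^2 .
\end{aligned}
$$

Also $nf(\rho_\pm)$ is bounded. So the integrand of (11) has a Gaussian majorant independent of $n$, and for each $u_0$,

$$
|K_n(u,v)|\le Ce^{(c-1)u-cv}\qquad(u,v\ge u_0). \tag{12}
$$

For $\sigma=\tau_0$, dominated convergence gives

$$
K_n(u,v)\to\iint\frac{e^{w^3/3-z^3/3+uz-vw}}{w-z}\Big(\frac{w-\tau}{z-\tau}\Big)^r\frac{dz\,dw}{(2\pi i)^2}, \tag{13}
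$$

with $w\in c+i\mathbb R$ and $z\in(-c+i\mathbb R)\cup\{|z-\tau|=1\}$. This limit is $K(u,v)$: write $(w-z)^{-1}=\int_0^\infty e^{-(w-z)s}ds$, and substitute $z=-w$ in the formula for $\psi$. For $\sigma<\tau_0$ the limit is (13) with $r=0$, which is $K_{\rm Ai}$.

By (12) and Hadamard's inequality,
$$\big|\det[K_n(u_i,u_j)]_{i,j\le m}\big|\le m^{m/2}C^me^{-u_1-\dots-u_m}.$$
We may therefore pass to the limit in the Fredholm series. This proves the first assertion.

*Analyticity and positivity.* Keep the contours in (13) fixed. Then $K(x+u,x+v)$ is holomorphic in $(\tau,x)$ in a complex neighbourhood of the given real point, and it obeys a bound of the form (12) there for $u,v\ge0$. By Hadamard's inequality the Fredholm series converges uniformly, so $F$ is real analytic. The bound (12) for $K$ also shows that $F\to1$ as $x\to\infty$.

As a limit of distribution functions, $F(\tau,\cdot)$ is nonnegative and nondecreasing. If it vanished at one point, it would vanish on a half-line, and hence everywhere by analyticity. So $F>0$.

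Finally, adding a positive semidefinite matrix to $G$ cannot lower its largest eigenvalue. Hence $F(\tau,x)\le e^{Q_0(x)}$, which tends to $0$ as $x\to-\infty$. ∎

## 5. End of the proof of Theorems 1 and 2

**The equations.** By Proposition 4, $Q=\log F$ is the logarithm of the stated probability and is real analytic on $\mathbb R^2$. Equations (I) and (II) hold on the open set $\Omega$, so they hold everywhere. By Section 3, so does (2).

**The involution.** By (1), the map $(\tau,r)\mapsto(-\tau,-r)$ sends $(\varphi,\psi)$ to $(-1)^r(\psi,\varphi)$. It therefore transposes $K$ and preserves $Q$. In (2) it fixes $\mathcal B$ and changes the signs of $Q_{\tau x}$, $Q_{\tau xx}$ and $Q_{\tau\tau\tau}$. So it multiplies the left side of (2) by $-1$.

**The initial condition.** Let $\tau\le-2$ and $\varepsilon=1/\tau$. The kernel $K$ is unchanged if we replace $\varphi$ and $\psi$ by $(-\tau)^r\varphi$ and $(-\tau)^{-r}\psi$. These functions are

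$$
\int_{-1+i\mathbb R}e^{-z^3/3+uz}(1\mp\varepsilon z)^{\mp r}\frac{dz}{2\pi i}.
$$

For $|\varepsilon|\le\frac12$ we have $|1-\varepsilon z|\ge\frac12$ on the contour. So both integrals are smooth in $(\varepsilon,u)$, with every derivative $O(e^{-u})$. At $\varepsilon=0$ both equal $\mathrm{Ai}(u)$.

By Hadamard's inequality the Fredholm series can be differentiated term by term. Hence $F$ extends smoothly in $(\varepsilon,x)$ to $\varepsilon=0$. There it equals $\det(I-K_{\rm Ai})_{(x,\infty)}=e^{Q_0(x)}$. This completes both proofs. ∎

## 6. A by-product: the remote past

The smoothness just proved gives an asymptotic expansion $Q\sim\sum_{n\ge0}Q_n(x)\tau^{-n}$ as $\tau\to-\infty$. It can be differentiated term by term, and each $Q_n$ decays exponentially at $+\infty$ together with its derivatives.

Set $Q_j=0$ for $j<0$. For $n\ge1$, the coefficient of $\tau^{1-n}$ in (I) gives

$$
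\begin{aligned}
nQ_n''={}&rQ_{n-1}'''+(n-2)\big[xQ_{n-2}''+2(n-2)Q_{n-2}'-(n-3)(n-4)Q_{n-4}\big]\\
&+2\sum_{j+k=n-2}j\,\big(Q_j'Q_k'''-Q_j''Q_k''\big).
\end{aligned}
$$

This determines every $Q_n$ by two integrations from $+\infty$. The first terms are

$$
Q_1=rQ_0',\qquad Q_2=\frac{r^2}2Q_0'',\qquad Q_3=\frac{r^3}6Q_0'''+\frac r3xQ_0',
$$
$$
Q_4=\frac{r^4}{24}Q_0''''+\frac{r^2}3xQ_0''+\frac{7r^2}{12}Q_0',
$$

in agreement with [1, Section 7]. There, equation (2) leaves a free multiple of $Q_0'$ at each order, which has to be fixed by separate estimates on the kernel. Equation (I) leaves no free constant.

## References

1. M. Adler, J. Delépine, P. van Moerbeke, *Dyson's nonintersecting Brownian motions with a few outliers*, Comm. Pure Appl. Math. 62 (2009), 334–395. arXiv:0707.0442.
2. M. Adler, M. Cafasso, P. van Moerbeke, *Nonlinear PDEs for gap probabilities in random matrices and KP theory*, Physica D 241 (2012). arXiv:1104.4268.
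3. J. Baik, G. Ben Arous, S. Péché, *Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices*, Ann. Probab. 33 (2005), 1643–1697.
4. S. Péché, *The largest eigenvalue of small rank perturbations of Hermitian random matrices*, Probab. Theory Related Fields 134 (2006), 127–173.
5. J. Baik, *Painlevé formulas of the limiting distributions for nonnull complex sample covariance matrices*, Duke Math. J. 133 (2006), 205–235.
6. M. Bertola, M. Cafasso, *Darboux transformations and random point processes*, Int. Math. Res. Not. (2015). arXiv:1401.4752.
7. C. Pöppe, *The Fredholm determinant method for the KdV equations*, Physica D 13 (1984), 137–160.
8. C. A. Tracy, H. Widom, *Level-spacing distributions and the Airy kernel*, Comm. Math. Phys. 159 (1994), 151–174.
9. A. Krajenbrink, *From Painlevé to Zakharov–Shabat and beyond: Fredholm determinants and integro-differential hierarchies*, J. Phys. A 54 (2021). arXiv:2008.01509.
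10. M. J. Ablowitz, D. J. Kaup, A. C. Newell, H. Segur, *The inverse scattering transform: Fourier analysis for nonlinear problems*, Stud. Appl. Math. 53 (1974), 249–315.
11. E. Brézin, S. Hikami, *Correlations of nearby levels induced by a random potential*, Nuclear Phys. B 479 (1996), 697–706.
12. K. Johansson, *Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices*, Comm. Math. Phys. 215 (2001), 683–705.
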